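\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newcommand{\sat}{\mathrm{sat}_g}
\newcommand{\EE}{\mathbb{E}}
\let\eps=\varepsilon

\begin{document}
\title{Zykov graphs in Hajnal's triangle-free game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05C57, 05C35.}
\keywords{Saturation games, triangle-free graphs, Ramsey--Tur\'an theory.}

\begin{abstract}
Two players alternately add edges to an initially empty graph on $n$ vertices
without creating a triangle. One of them wants the game to last as long as
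possible and the other one wants it to end quickly. F\"uredi, Reimer, and Seress
showed in 1991 that optimal play takes $\Omega(n\log n)$ moves, while the known
upper bounds are quadratic. We prove that the game ends after $o(n^2)$ moves.
\end{abstract}

\maketitle

\section{Introduction}

A maximal triangle-free graph on $n$ vertices can have as few as $n-1$ edges and
as many as $\lfloor n^2/4\rfloor$. One may wonder where in this range we end up
when the graph is produced by two players with opposite interests.

In Hajnal's triangle-free game the players start with $n$ isolated vertices and
take turns adding one edge, subject to the rule that no triangle may appear.
F\"uredi, Reimer, and Seress~\cite{FRS} introduced the extremal version of this
game. Here Max tries to maximise the number of edges of the final graph, whereas
Mini tries to minimise it. We write $\sat(n)$ for this number under optimal play.
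Nothing we say depends on who moves first.

It was proved in~\cite{FRS} that $\sat(n)=\Omega(n\log n)$. The same article
attributes the upper bound $n^2/5$ to Erd\H{o}s, whose argument seems never to
have been published. Bir\'o, Horn, and Wildstrom~\cite{BHW} let Mini build many
disjoint pentagons and obtained
\[
	\sat(n)\le \Bigl(\frac{26}{121}+o(1)\Bigr)n^2\,,
\]
which is the best proven upper bound known to us. Analogous games have been
studied for many other forbidden subgraphs (see, e.g.,~\cite{CKRW,HKNS}). For
instance, Spiro~\cite{Sp} showed that if all odd cycles up to a sufficiently
large fixed length are forbidden, then Max can force quadratically many edges.
For triangles the corresponding question has remained open.

\begin{quest}
Can Max force a positive edge density, i.e., is $\sat(n)=\Theta(n^2)$?
\end{quest}

Our main result gives a negative answer.

\begin{theorem}\label{thm:main}
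We have $\sat(n)=o(n^2)$. More precisely, for every $\eps>0$ there is a constant
$T$ such that for large $n$ Mini can reach a graph with at most $(T+1)n$ edges in
which fewer than $\eps n^2$ legal moves are left.
\end{theorem}

Mini's strategy opens with the construction of some graphs of bounded size. This
part of the argument also yields the following statement.

\begin{theorem}\label{thm:chi}
For every $r$ there is an $N$ such that for $n\ge N$ either player can force the
chromatic number to be at least $r$ within $N$ moves.
\end{theorem}

The idea behind the proof has a parallel in Ramsey--Tur\'an theory, for instance
in the work of \L uczak, Polcyn, and Reiher~\cite{LPR} on Andr\'asfai's
problem~\cite{A}. Neighbourhoods in triangle-free graphs are independent, so a
bound on the independence number is a bound on every neighbourhood.
In~\cite{LPR} these bounds are summed over suitably weighted template graphs, and
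the few vertices of atypical degree are set aside by a deletion argument.

Mini cannot apply this to the whole graph. By repeatedly joining one vertex to
isolated vertices, Max obtains an independent set of size $n/3-O(1)$. She can,
however, build a bounded template whose \emph{weighted} independence number is
tiny. Summing the neighbourhood bounds then shows that, as long as there are only
linearly many edges, a typical vertex of the template can still be joined to
almost everything. The same template allows her to put the few vertices of
atypically large degree out of action. Our templates are iterated Zykov
graphs~\cite{Z}, whereas Andr\'asfai and Vega graphs appear
in~\cite{LPR}. The Brandt--Thomass\'e theorem used there is not needed.

We stress that the order of magnitude of $\sat(n)$ is not determined here. The
saving over $n^2$ which our proof provides grows extremely slowly.

The article is organised as follows. Section~\ref{sec:weights} fixes the
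terminology and contains the summation argument. In Section~\ref{sec:stars} we
show how to build a star with linearly many leaves in a given set, and in
Section~\ref{sec:zykov} we show how to build Zykov graphs. Both theorems are
deduced in Section~\ref{sec:main}.

\section{Weighted graphs}\label{sec:weights}

A \emph{position} is a triangle-free graph $G$ on the given $n$ vertices with
Mini to move. A \emph{round} consists of a move of Mini and the reply of Max,
whom we even allow to pass. A vertex is \emph{touched} when an edge containing it
is played, so every round touches at most four vertices.

A pair $uv$ is \emph{open} if it is a legal move, i.e., if $u$ and $v$ are
distinct, non-adjacent, and have no common neighbour. We then also say that $u$
is open to $v$. A pair that is not open never becomes open again. If $u$ and $v$
have a common neighbour, we call $u$ \emph{shielded} from $v$; here $u=v$ is
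allowed. In this case $uv$ will never be an edge. Being shielded from a set means
being shielded from all its members. Finally, $\beta_G(z)$ denotes the number of
vertices, including $z$ itself, to which $z$ is not open in $G$.

A \emph{weighted graph} is a pair $(F,\mu)$, where $\mu$ is a probability measure
on $V(F)$. We set
\[
	\alpha(F,\mu)=\max\{\mu(I)\colon I \text{ is independent in } F\}\,.
\]
For rational weights this is the independence ratio of the corresponding blow-up
of~$F$.

\begin{fact}\label{f:sum}
Let $(F,\mu)$ be a weighted graph and let $G\supseteq F$ be a triangle-free graph
on $n$ vertices.
\begin{enumerate}
\item[(a)] For every $v\in V(G)$ the vertices of $F$ which are not open to $v$
have total weight at most $(d_G(v)+1)\,\alpha(F,\mu)$.
\item[(b)] We have
$\sum_{z\in V(F)}\mu(z)\beta_G(z)\le (n+2e(G))\,\alpha(F,\mu)$.
\end{enumerate}
\end{fact}

\begin{proof}
If $v$ is isolated, then $v$ is the only vertex not open to $v$. Otherwise these
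vertices are covered by the $d_G(v)+1$ independent sets $N(v)$ and $N(w)$, where
$w\in N(v)$. This proves~(a), and~(b) follows by summing over $v$.
\end{proof}

\section{Stars and their construction}\label{sec:stars}

When Mini builds a star with centre $u$, Max can obstruct her by playing an edge
$uw$, which rules out all neighbours of $w$ as leaves. Nevertheless she obtains a
positive proportion of any set of vertices of bounded degree. The proof uses a
potential function in the spirit of Erd\H{o}s and Selfridge~\cite{ES}.

\begin{lemma}\label{l:star}
For every integer $D\ge 1$ there exists $\sigma=\sigma(D)\in(0,1)$ with the
following property. If $X$ is a set of vertices of degree at most $D$, all of
which are open to a vertex $u$, then Mini can join $u$ to a vertex of $X$ in each
of the next $\lceil\sigma|X|\rceil$ rounds.
\end{lemma}

\begin{proof}
Mini maintains a set $A\subseteq X$ of vertices that are open to $u$ and have not
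been touched since she began, together with positive weights $\varphi(x)$ for
$x\in A$. Initially $A=X$ and all weights equal $1$. Write $A_w=A\cap N(w)$.

Suppose that $A\ne\varnothing$. If $A_w=\varnothing$ for all $w$ open to $u$,
then she sets $W=0$ and plays $ux^*$ for an arbitrary $x^*\in A$. Otherwise she
chooses, among the vertices open to $u$, a vertex $w^*$ maximising
$W=\varphi(A_{w^*})$. Call a vertex $w$ \emph{similar} if
\[
	\varphi(A_w\cap A_{w^*})>\Bigl(1-\frac1{2D}\Bigr)W\,.
\]
Since $\sum_w\varphi(A_w\cap A_{w^*})\le DW$, there are fewer than $2D$ similar
vertices. Each of them misses a part of $A_{w^*}$ of weight less than $W/(2D)$.
Hence some $x^*\in A_{w^*}$ is adjacent to all of them. Mini plays $ux^*$ and
multiplies the weights in $A_{w^*}$ by $2D+1$, which increases $\varphi(A)$ by
$2DW$. From now on no similar vertex is open to $u$. In particular, $w^*$ is
never chosen again, so no weight ever exceeds $(2D+1)^D$.

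If Max replies with an edge $uw$, then she deletes $A_w$ from $A$. For $W=0$ this
set is empty. For $W>0$ the vertex $w$ is not similar, so the updated weight of
$A_w$ is at most
\[
	W+2D\Bigl(1-\frac1{2D}\Bigr)W=2DW\,.
\]
Whatever Max does, she also deletes $x^*$, the neighbours of $x^*$, and the ends
of Max's edge. The remaining members of $A$ are untouched and open to $u$.

Altogether $\varphi(A)$ drops by at most $(D+3)(2D+1)^D$ per round. As Mini can
move whenever $\varphi(A)>0$, the reciprocal of this number can serve as
$\sigma$.
\end{proof}

\section{Zykov graphs and their construction}\label{sec:zykov}

\subsection{Definitions and main results}
Given a graph $F$ and an integer $k\ge1$, the graph $Z_k(F)$ consists of disjoint
copies $F^1,\dots,F^k$ of $F$ and, for every
$(u_1,\dots,u_k)\in V(F^1)\times\dots\times V(F^k)$, a further vertex
$z(u_1,\dots,u_k)$ adjacent to $u_1,\dots,u_k$. These further vertices are called
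\emph{apexes}. If $(F,\mu)$ is a weighted graph, then choosing $u_1,\dots,u_k$
independently according to $\mu$ defines the \emph{apex distribution}.

Zykov graphs are known to have unbounded fractional chromatic number (see Charbit
and Sereni~\cite{CS}). We need this in the following form.

\begin{fact}\label{f:zykov}
Let $0<\kappa<1/2$ and $(1-\kappa)^k\le\kappa$. Starting with a weighted graph
$(F_0,\mu_0)$, put $F_{i+1}=Z_k(F_i)$. Let $\mu_{i+1}$ be $(1-\kappa)/k$ times
$\mu_i$ on each of the $k$ copies of $F_i$, and $\kappa$ times the apex
distribution on the apexes. Then the numbers $\alpha_i=\alpha(F_i,\mu_i)$ satisfy
\[
	\alpha_i\le\max\{2\kappa,\alpha_0\} \text{ for all } i
	\qquad\text{and}\qquad \alpha_k\le 3\kappa\,.
\]
\end{fact}

\begin{proof}
Consider an independent set $I$ in $F_{i+1}$. Let $x_1,\dots,x_k\le\alpha_i$ be
the $\mu_i$-weights of its traces on the copies of $F_i$, and let $x$ be their
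average. A random apex belongs to $I$ with probability at most
$\prod_j(1-x_j)\le(1-x)^k$, whence
$\mu_{i+1}(I)\le(1-\kappa)x+\kappa(1-x)^k$. Distinguishing whether $x\le\kappa$
or not, we obtain
\[
	\alpha_{i+1}\le\max\{2\kappa,\,(1-\kappa)\alpha_i+\kappa^2\}\,.
\]
By induction this gives the first estimate as well as
$\alpha_i\le2\kappa+(1-\kappa)^i$.
\end{proof}

\begin{dfn}
A graph $F$ without isolated vertices is \emph{attainable} if there is an $N$
with the following property. From every position with at least $N$ isolated
vertices, Mini can create within $N$ rounds a copy of $F$ all of whose vertices
were isolated in that position.
\end{dfn}

Clearly $K_2$ is attainable. The main work in this section goes into the next
statement.

\begin{lemma}\label{l:attain}
If $F$ is attainable, then so is $Z_k(F)$ for every $k\ge1$.
\end{lemma}

Before proving it we derive the consequence which is needed later.

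\begin{cor}\label{c:template}
For every positive integer $R$ and all $\eta,\vartheta\in(0,1)$ there is an
attainable graph $\Gamma$ with the following property. For every triangle-free
graph $G\supseteq\Gamma$ on $n$ vertices there are an integer $k>R$, a weighted
graph $(F,\mu)$ with $\alpha(F,\mu)\le\eta$, and a copy of $Z_k(F)$ in $\Gamma$
whose random apex $z$ satisfies
\[
	\EE\,\beta_G(z)\le\vartheta\,(n+2e(G))\,.
\]
\end{cor}

\begin{proof}
Starting with $K_2$ and using $\kappa=\eta/3$, we get from Fact~\ref{f:zykov} and
Lemma~\ref{l:attain} an attainable weighted graph $(F_0,\mu_0)$ with
$\alpha(F_0,\mu_0)\le\eta$. Now apply Fact~\ref{f:zykov} to this graph with
$\kappa=\min\{\eta/2,\vartheta/6\}$ and a sufficiently large $k>R$. The graph
$\Gamma=F_k$ is attainable, and $\alpha_i\le\eta$ holds for all $i$.

Unfolding the recursion, we see that $\mu_k$ is a convex combination of copies of
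$\mu_0$ and of apex distributions of copies of $Z_k(F_i)$ with $i<k$. The former
have total coefficient $(1-\kappa)^k\le1/2$. By Fact~\ref{f:sum}(b) the
$\mu_k$-average of $\beta_G$ is at most $3\kappa(n+2e(G))$. So for one of the
apex distributions the average is at most twice this bound.
\end{proof}

\subsection{Shielding a vertex}
We shall use the sunflower lemma of Erd\H{o}s and Rado~\cite{ER} in the following
form: for all $d$ and $m$, every sufficiently long list of sets of size at most
$d$ has $m$ entries whose pairwise intersections all coincide.

A set $B$ of at least two vertices is a \emph{bunch} with \emph{kernel} $K$ if
$N(u)\cap N(v)=K$ for all distinct $u,v\in B$. Thus a vertex outside $K$ has at
most one neighbour in $B$. A set is \emph{scattered} if its members have pairwise
disjoint neighbourhoods. When the game continues, the untouched members of a
bunch keep forming a bunch with the same kernel.

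The next fact says that if Mini makes one move for each of many tuples, then Max
only has time to add one vertex to one kernel.

\begin{fact}\label{f:parallel}
Let $b\ge2$, let $a$ be sufficiently large in terms of $b$, and let $p\le3$.
Consider $a$ disjoint $p$-tuples of vertices whose $i$-th entries form a bunch
with kernel $K_i$ for every $i\le p$. Suppose that $a$ rounds are played and that
each of Mini's edges either lies within a tuple or avoids all tuples. Then
afterwards there are $b$ tuples such that
\begin{enumerate}
\item[(i)] each of their vertices has received at most ten new edges;
\item[(ii)] their $i$-th entries form a bunch with kernel $K_i\cup J_i$, where
$\sum_i|J_i|\le1$.
\end{enumerate}
\end{fact}

\begin{proof}
Discard the fewer than $a/4$ tuples that meet more than eight of Max's edges, and
let $U$ be the union of the other tuples. Every vertex in $U$ has received at
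most ten new edges. Next discard the at most $a/2$ tuples in $U$ that meet two or
more of Max's edges between $U$ and its complement.

At least $a/4$ tuples remain. Applying the sunflower lemma $p$ times we find
$61b$ of them such that, for every $i$, the sets of new neighbours of their
$i$-th entries have a common pairwise intersection $J_i$. A vertex in $J_i$ has
received more than ten new edges and therefore lies outside $U$. So its new edges
to these tuples were played by Max, and the second discarding step ensures
$\sum_i|J_i|\le1$.

Draw an arc from one of these tuples to another one if, for some $i$, a new
neighbour of the $i$-th entry of the former is an old neighbour of the $i$-th
entry of the latter. New neighbours of $i$-th entries lie outside $K_i$, so all
out-degrees are at most $30$. The underlying graph is thus $61$-colourable, and
any $b$ tuples of the same colour are as required.
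\end{proof}

\begin{lemma}\label{l:shield}
For every $q\ge0$ there is an $N$ with the following property. Given a vertex $w$
and a scattered set $Z$ of size at least $N$, Mini can reach within $N$ rounds a
position in which some $q$ vertices of $Z$ form a scattered set and are shielded
from $w$.
\end{lemma}

\begin{proof}
The case $q=0$ is trivial. Suppose that $N'\ge1$ works for $q-1$, and choose
\[
	q,N'\ll b_3\ll a_3\ll b_2\ll a_2\ll b_1\ll a_1\ll N\,,
\]
each number being sufficiently large in terms of those to its left. Remove $w$
from $Z$ if necessary. Edges present in the initial position are called
\emph{old} and all later ones are \emph{new}; the same words are used for
neighbours. Only new edges count as touching a vertex.

\smallskip
\emph{First step.} Mini plays $a_1$ edges $xy$, each between two untouched
members of $Z$. This is possible, since any three such vertices contain an open
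pair. Fact~\ref{f:parallel} yields $b_1$ of the pairs $(x,y)$. After exchanging
the names if necessary, their vertices $x$ form a scattered set and their
vertices $y$ form a bunch with some kernel $L$.

\smallskip
\emph{Second step.} In each of the next $a_2$ rounds she takes one of these pairs
that has not been touched since the first step, and joins its vertex $x$ to an
untouched vertex $z\in Z$. A common neighbour of $x$ and such a vertex $z$ would
be a new neighbour of $x$, so all but at most eleven choices of $z$ are legal.
Fact~\ref{f:parallel} yields $b_2$ triples $(x,y,z)$ whose entries form bunches
with kernels $K_x$, $K_y$, $K_z$. These arise from $\varnothing$, $L$,
$\varnothing$ by adding at most one vertex in total. In particular,
\begin{equation}\label{eq:kernels}
	K_x=\varnothing
	\qquad\text{or}\qquad
	(K_y,K_z)=(L,\varnothing)\,.
\end{equation}

\smallskip
\emph{Third step.} For up to $a_3$ rounds Mini plays an edge $xw$, each time for
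one of these triples that has not been touched since the second step. We claim
that afterwards there is a bunch $B\subseteq Z$ of size $b_3$ with a kernel
$K\in\{K_x,K_y,K_z\}$, whose members are shielded from $w$ and have at most $30$
new neighbours each.

If she makes all $a_3$ moves, then both $y$ and $z$ are shielded from $w$ in each
triple she used. We apply Fact~\ref{f:parallel} to these pairs $(y,z)$ and take
an entry whose kernel has not changed. If she has to stop early, then in each of
at least $b_2-4a_3$ untouched triples the pair $xw$ is not open. So either $x$ is
shielded from $w$, or $xw$ is an edge and $y$ is shielded from $w$. One of these
alternatives occurs at least $b_3$ times, which proves the claim.

\smallskip
Next we find a scattered set $A\subseteq Z$ of size $31N'$ whose members are
shielded from $K$ and have at most $20$ new neighbours each. In view
of~\eqref{eq:kernels} we can use
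\begin{itemize}
\item the vertices $x$ of the $b_2$ triples if $K_x=\varnothing$;
\item the vertices $z$ of these triples if $K_x\ne\varnothing$ and
$K\in\{K_x,K_z\}$;
\item the vertices $x$ of the $b_1$ pairs in the remaining case, where $K=L$.
\end{itemize}
In each case we only take vertices that have not been touched since the step
which produced them, and the hierarchy guarantees that there are enough of those.

Split $A$ into $31$ sets of size $N'$. Every vertex is an old neighbour of at
most one member of $Z$. Hence for one of these sets, say $Z'$, there is a set
$B'\subseteq B\setminus Z'$ of size at least $b_3/31-N'$ such that
\begin{equation}\label{eq:separate}
	\text{no new neighbour of a vertex in $B'$ is an old neighbour of a vertex
	in $Z'$.}
\end{equation}
Now Mini applies the induction hypothesis to $Z'$. Within $N'$ rounds she obtains
a scattered set $Y\subseteq Z'$ of $q-1$ vertices shielded from $w$.

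These rounds touch at most $4N'$ members of $B'$. The vertices in $Y$ have at
most $20q+4N'$ new neighbours altogether. None of these lies in $K$, so each is
adjacent to at most one member of $B'$ untouched in these rounds. Thus some
$v\in B'$ has not been touched in these rounds and is adjacent to no new
neighbour of a vertex in $Y$. It is not adjacent to an old neighbour of such a
vertex either, by~\eqref{eq:separate} and because $Z$ was scattered initially.
Consequently $Y\cup\{v\}$ is as desired.
\end{proof}

Isolated vertices form a scattered set, and being shielded is permanent. So $m$
successive applications of Lemma~\ref{l:shield}, the last one with $q=1$, give
the following.

\begin{cor}\label{c:shield}
For every $m$ there is a positive integer $c=c(m)$ with the following property.
Given a set $W$ of at most $m$ vertices in a position with at least $c$ isolated
vertices, Mini can shield one of these isolated vertices from $W$ within $c$
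rounds. \qed
\end{cor}

\subsection{Proof of Lemma~\ref{l:attain}}
Let $N$ witness that $F$ is attainable, and enumerate the $m=|V(F)|^k$ members of
$V(F)^k$ as $(u^j_1,\dots,u^j_k)$ for $1\le j\le m$. Set
\[
	d_j=8N+12kj \qquad\text{and}\qquad c=c(kd_m)\,,
\]
and then choose $c\le Q_m\ll Q_{m-1}\ll\dots\ll Q_0$. The strategy below takes a
bounded number of rounds, so we may assume that isolated vertices never run out.

Mini starts by building $2kQ_0$ disjoint copies of $F$, one after another. Their
vertices have degree sum at most $8kQ_0N$, so in at least half of the copies all
degrees are at most $d_0$. Distribute $kQ_0$ such copies equally among $k$
families. She now plays $m$ stages so as to maintain the following statement.
\begin{quote}
After stage $j$ each family consists of $Q_j$ copies of $F$, all of whose
vertices have degree at most $d_j$. Moreover, there are distinct further vertices
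$s_1,\dots,s_j$ such that $s_h$ is adjacent to the vertex $u^h_i$ of every copy
in the $i$-th family, for all $h\le j$ and $i\le k$.
\end{quote}

Stage $j$ will take at most $\ell=c+2kQ_j\le3kQ_j$ rounds. At its beginning the
sunflower lemma provides, for every $i$, a bunch $B_i$ of size $6\ell+1$ among
the vertices $u^j_i$ of the copies in the $i$-th family. The union $W$ of the $k$
kernels has size at most $kd_m$. Using Corollary~\ref{c:shield}, Mini shields a
previously isolated vertex $s_j$ from $W$.

Then she joins $s_j$ to $2Q_j$ members of each $B_i$, always picking a copy of
$F$ that is untouched in the current stage. To see that she can do so, note that
at most $4\ell$ copies are touched. Furthermore, $s_j$ has at most $2\ell$
neighbours. None of them belongs to $W$, so each is adjacent to at most one
untouched member of $B_i$. Hence a legal choice always remains.

The stage raises the degree sum by at most $4\ell\le12kQ_j$. So in each family at
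least $Q_j$ of the $2Q_j$ chosen copies still have all degrees at most $d_j$. We
keep $Q_j$ of them, and the statement holds again.

After stage $m$, the vertices $s_1,\dots,s_m$ and one copy from each family form
the required copy of $Z_k(F)$. \qed

\section{Proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
By Fact~\ref{f:zykov} and Lemma~\ref{l:attain} there is an attainable weighted
graph $(F,\mu)$ with $\alpha(F,\mu)\le1/r$, and hence with $\chi(F)\ge r$. Both
players have the same legal moves, so either of them can follow the strategy that
builds $F$.
\end{proof}

In the proof of Theorem~\ref{thm:main} Mini plays in phases. When there are about
$tn$ edges, she builds $\Theta(t)$ stars with $\Theta(n/t)$ leaves each. They
destroy $\Omega(n^2/t)$ open pairs, and the divergence of the harmonic series
finishes the argument. The difficulty is that Max could stop such stars early by
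joining their centres to vertices of large degree. Each phase therefore begins by
depriving him of this option.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\eps<1$, put $\delta=1/\lceil50/\eps\rceil$, and choose an integer $T$
with
\begin{equation}\label{eq:T}
	\frac{\eps\delta^3}{25}\sum_{t=1}^T\frac1t>1\,.
\end{equation}
For every positive integer $D$ fix a positive integer $R=R(D)$ such that
\begin{equation}\label{eq:R}
	\bigl(1-\tfrac12\sigma(17D)\bigr)^{R}\le\frac\delta D\,,
\end{equation}
and let $\Gamma(D)$ be the graph that Corollary~\ref{c:template} provides for $R$
and
\[
	\eta=\frac1{144D}\,,\qquad \vartheta=\frac{\delta}{2^{R+1}(2T+3)}\,.
\]
Finally, set $M=2T/\delta$ and
\[
	D_1=\frac T\delta\,,\qquad
	D_{i+1}=D_i+\frac{2T\,|V(\Gamma(D_i))|}{\delta}
	\quad\text{ for } 1\le i\le M\,.
\]
All these objects depend on $\eps$ only. Let $n$ be sufficiently large.

Mini first builds copies of $\Gamma(D_1),\dots,\Gamma(D_M)$. This takes a bounded
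number of rounds and thus creates at most $n$ edges. Then she plays phases
$t=1,\dots,T$, stopping as soon as fewer than $\eps n^2$ pairs are open. Each
phase will last at most $4\delta n$ rounds and hence add at most $n$ edges. So
phase $t$ starts with at most $tn$ edges, and there are never more than $(T+1)n$
edges during the phases. Assume for the sake of contradiction that at least
$\eps n^2$ pairs are open throughout.

Let us describe phase $t$. Denote its initial position by $G_0$ and the degrees
in $G_0$ by $d_0(\cdot)$. Since these degrees sum to at most $2Tn$, there is an
index $i\le M$ such that
\begin{equation}\label{eq:gap}
	\sum_{v\colon D_i<d_0(v)\le D_{i+1}}d_0(v)\le\delta n\,.
\end{equation}
Write $D=D_i$, $R=R(D)$, and $C=t/\delta\le D$, and let $\Gamma$ be Mini's copy
of $\Gamma(D)$. For the duration of the phase we classify the vertices as
follows.

\smallskip
\begin{center}
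\begin{tabular}{|c|c|c|c|c|}
\hline
$d_0(v)$ & $[0,C]$ & $(C,D]$ & $(D,D_{i+1}]$ & $(D_{i+1},\infty)$\\ \hline
type of $v$ & light & medium & rare & heavy\\ \hline
\end{tabular}
\end{center}
\smallskip

There are at most $2\delta n$ medium vertices and at most
$\delta n/|V(\Gamma)|$ heavy ones.

\smallskip
\emph{First step: the heavy vertices.} As long as a vertex of $\Gamma$ is open to
a heavy vertex, Mini plays such a pair. This takes at most $\delta n$ rounds and
leads to a position $G_1$ in which
\begin{equation}\label{eq:heavy}
	\text{no vertex of $\Gamma$ is open to a heavy vertex.}
\end{equation}
Corollary~\ref{c:template}, applied to $G_1$, gives a copy of some $Z_k(F)$ in
$\Gamma$ with $k>R$ and $\alpha(F,\mu)\le1/(144D)$, whose random apex satisfies
\begin{equation}\label{eq:apex}
	\EE\,\beta_{G_1}\bigl(z(u_1,\dots,u_k)\bigr)\le\frac{\delta n}{2^{R+1}}\,.
\end{equation}

\smallskip
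\emph{Second step: the medium vertices.} Mini fixes $u_1,\dots,u_R$ one at a time
and builds a star at each of them. When the first $j-1$ stars are finished, let
$X_j$ be the set of medium vertices that currently have degree at most $17D$ and
are adjacent to none of $u_1,\dots,u_{j-1}$. She selects $u_j\in V(F^j)$ such
that
\begin{itemize}
\item $u_j$ is currently open to at least half of $X_j$, and
\item fixing $u_j$ at most doubles the conditional expectation of
$\beta_{G_1}(z(u_1,\dots,u_k))$.
\end{itemize}
Such a vertex exists. Indeed, by Fact~\ref{f:sum}(a) a $\mu$-random vertex of
$F^j$ fails to be open to any given member of $X_j$ with probability at most
$(17D+1)/(144D)\le1/8$. By Markov's inequality the two requirements fail with
probabilities at most $1/4$ and $1/2$, respectively.

She then applies Lemma~\ref{l:star} to $u_j$ and the members of $X_j$ open to it,
which ensures $|X_{j+1}|\le(1-\frac12\sigma(17D))|X_j|$. Each of her moves in
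this step uses a different medium vertex, so all $R$ stars together take at most
$2\delta n$ rounds.

Call a medium vertex \emph{stray} if at the end of this step it is adjacent to
none of $u_1,\dots,u_R$. By~\eqref{eq:R} we have $|X_{R+1}|\le\delta n/D$. Every
other stray vertex has gained more than $16D$ edges in this phase, during which
at most $6\delta n$ edges have been played so far. Hence
\begin{equation}\label{eq:stray}
	\text{there are at most $2\delta n/D$ stray vertices.}
\end{equation}

An apex $z$ is called a \emph{centre} if its first $R$ coordinates are the
selected vertices $u_1,\dots,u_R$ and $\beta_{G_1}(z)\le\delta n$. Given these
coordinates, the expectation in~\eqref{eq:apex} has grown to at most
$\delta n/2$, so the centres have conditional probability at least $1/2$. Since
$k>R$, a single apex has conditional probability at most
$\alpha(F,\mu)\le1/(144D)$. Therefore there are at least $72D$ centres. As they
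are adjacent to all of $u_1,\dots,u_R$,
\begin{equation}\label{eq:medium}
	\text{every centre is shielded from all medium vertices that are not stray.}
\end{equation}

\smallskip
\emph{Third step: destroying open pairs.} Put $s=\lfloor\delta n/(4C)\rfloor$.
Mini builds $2C$ stars in succession and spends $2s$ rounds on each. This takes
at most $\delta n$ rounds, so the phase has the promised length.

At most $6\delta n$ edges are played in the second and third steps together, and
thus at most $12D$ vertices receive more than $\delta n/D$ of them. For each star
she can therefore choose a centre $z$ that has received at most $\delta n/D$
edges since $G_1$.

\begin{claim}\label{clm}
Throughout the $2s$ rounds devoted to this star, $z$ is open to all but at most
$22\delta n$ vertices.
\end{claim}

\begin{proof}
Fix a moment in these rounds. Call a vertex \emph{clean} if it has not been
touched in this phase and has no rare or stray neighbour in $G_0$.
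By~\eqref{eq:gap} and~\eqref{eq:stray}, at most $(16+1+2)\delta n$ vertices are
not clean. Moreover, at most $\delta n$ vertices were not open to $z$ in $G_1$.

Consider a clean vertex $v$ that was open to $z$ in $G_1$ but is not open to $z$
now. As the neighbourhood of $v$ has not changed, $v$ has a neighbour $w$ for
which the edge $zw$ was played after $G_1$. The vertex $w$ is neither rare nor
stray, and by~\eqref{eq:heavy} it is not heavy. So it has at most $D$ clean
neighbours. The edges $zw$ played before the current star was begun thus account
for at most $\delta n$ vertices $v$.

If $zw$ was played during the current star, then~\eqref{eq:medium} shows that $w$
is light. There are at most $4s$ such edges, and they account for at most
$4sC\le\delta n$ vertices $v$. The total is at most $22\delta n$.
\end{proof}

Let $O$ be the graph of the pairs that are open when the star is begun. Since
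$e(O)\ge\eps n^2$, at least $\eps n$ vertices have degree at least $\eps n$ in
$O$. Because of Claim~\ref{clm} and $22\delta<\eps/2$, Mini can use her first $s$
moves to join $z$ to a set $Y$ of $s$ such vertices. The $O$-degrees in $Y$ sum
to at least $\eps ns$, so at least $\eps n/2$ vertices have at least $\eps s/2$
neighbours in $Y$ in the graph $O$. By Claim~\ref{clm} again, she can use her
other $s$ moves to join $z$ to a set $Y'$ of $s$ such vertices.

The sets $Y$ and $Y'$ are disjoint, and at least $\eps s^2/2$ edges of $O$ run
between them. All these pairs now have the common neighbour $z$. So the $2C$
stars of phase $t$ decrease the number of open pairs by at least
\[
	\eps Cs^2\ge\eps C\Bigl(\frac{\delta n}{5C}\Bigr)^2
	=\frac{\eps\delta^3}{25t}\,n^2\,.
\]
By~\eqref{eq:T} the $T$ phases together destroy more than $n^2$ open pairs, which
is absurd.

Thus Mini reaches a graph with at most $(T+1)n$ edges and fewer than $\eps n^2$
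open pairs. Every later move is one of these pairs, whence
$\sat(n)\le\eps n^2+(T+1)n$.
\end{proof}

The proof relies on the sum of the gains $n^2/t$ being unbounded, and on
templates that are enormous compared to the average degree. A polynomial saving
would therefore seem to require a different strategy.

\begin{quest}
Is there a constant $c>0$ such that $\sat(n)=O(n^{2-c})$?
\end{quest}

\end{document}
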